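\documentclass{article}
\usepackage{amssymb, amsfonts, amsmath, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\De}{\Delta}
\newcommand{\R}{\mathbb R}
\newcommand{\done}{\par\rightline{$\blacksquare$}\medskip}

\begin{document}
\title{Smooth Chebyshev nets on complete surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Basic definitions and statements}

In 2005 Yu.~Burago, S.~Ivanov and S.~Malev \cite{BIM} showed that a complete
Riemannian surface $M$ homeomorphic to $\R^2$ has global Chebyshev coordinates
as soon as
\begin{equation}
\label{main-cond}
\int_M K^+dS<2\pi,\qquad \int_M K^-dS<2\pi .
\end{equation}
Here $K^\pm$ are the positive and negative parts of the Gauss curvature.
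Neither constant can be increased. Their coordinates are glued from four sectors,
and the coordinate lines may have corners on the boundaries of the sectors even if
the metric is of class $C^\infty$. They left it open whether \eqref{main-cond}
guarantees a net which is smooth everywhere (see the remark following Corollary~1
in \cite{BIM}).

Smooth nets have been obtained under stronger assumptions. S.~Samelson and
W.~Dayawansa \cite{SD} treated surfaces cut by two orthogonal geodesics into
sectors in each of which both integrals are less than $\pi/2$; this is the smooth
counterpart of a theorem of I.~Bakelman \cite{Bak}. The best result known to us is
due to Y.~Masson and L.~Monasse \cite{MM}: a smooth net exists if the {\em sum} of
the two integrals in \eqref{main-cond} is less than $2\pi$.

We answer the question of \cite{BIM} affirmatively, with the best possible bound for
the net angles. We also settle the existence problem completely for surfaces whose
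curvature does not vanish, including the critical value $2\pi$. The method comes from
the sweeping construction which A.~Belenkiy and Yu.~Burago \cite[Lemma 4]{BB},
following Bakelman, used to produce bi-Lipschitz maps.

Throughout the paper a {\em complete plane} is an oriented complete $C^\infty$
Riemannian surface homeomorphic to $\R^2$. For a Borel set $X$ in it we write
$$
\omega^\pm(X)=\int_XK^\pm dS,\qquad m(X)=\max\{\omega^+(X),\,\omega^-(X)\},
$$
and $\omega=\omega^+-\omega^-$, $\;\Omega=\omega^++\omega^-$.

A {\em Chebyshev net} on $M$ is a $C^\infty$ diffeomorphism $\Phi\colon\R^2\to M$
with $|\Phi_u|=|\Phi_v|=1$. In the coordinates $(u,v)$ the metric has the form
\begin{equation}
\label{metric}
ds^2=du^2+2\cos\theta\,du\,dv+dv^2
=\cos^2\frac\theta2\,(du+dv)^2+\sin^2\frac\theta2\,(du-dv)^2,
\end{equation}
where $\theta\in(0,\pi)$ is the net angle. We call $\sup|\theta-\pi/2|$ the
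{\em shear} of the net.

\begin{theorem}
\label{theorem-1}
Let a complete plane $M$ satisfy $\omega^+(M)<2\pi$ and $\omega^-(M)<2\pi$. Then
for every $\rho>\frac14m(M)$ there is a Chebyshev net on $M$ whose shear is at most
$\rho$.
\end{theorem}

The bound $\frac14m(M)$ is optimal for every given pair of values $\omega^+(M)$,
$\omega^-(M)$; see the final remarks.

\begin{theorem}
\label{theorem-2}
Let the curvature of a complete plane $M$ vanish nowhere. Then $M$ has a Chebyshev
net if and only if $\Omega(M)\le2\pi$. In this case there is a net with
$|\theta-\pi/2|<\frac14\Omega(M)$ at every point, and no net has shear less than
$\frac14\Omega(M)$.
\end{theorem}

By the theorems of Cohn-Vossen \cite{CV1}, a complete noncompact connected surface of
positive curvature is a plane with $\Omega\le2\pi$. So in this case no integral
condition is needed.

\begin{cor}
Every complete noncompact connected surface of positive curvature has a Chebyshev net.
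\end{cor}

\begin{rem}
\label{rem-haz}
{\rm The necessary conditions in Theorem \ref{theorem-2} are classical. By the
formula of Hazzidakis (the integrated form of \eqref{sine} below), the curvature of
a coordinate rectangle $R$ is an alternating sum of the values of $\theta$ at its
four corners. Hence
\begin{equation}
\label{haz}
|\omega(\Phi(R))|\le4\max_R|\theta-\pi/2|<2\pi ,
\end{equation}
and it remains to exhaust $\R^2$ by rectangles. The same inequality shows that a
plane with compactly supported curvature and $|\omega(M)|=2\pi$ has no net. So the
assumption $K\ne0$ cannot be dropped. To our knowledge, the existence statement for
$\Omega(M)=2\pi$ is new even for nonsmooth nets.}
\end{rem}

\medskip
{\bf Sketch of the proof.}
As in \cite{BIM} and \cite{MM}, we start with a geodesic that halves both $\omega^+$
and $\omega^-$. In \cite{BB} a polyhedral sector is filled by successive rows of
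parallelograms, and the Gauss--Bonnet formula prevents the front from touching itself.
We fill each of our two half-planes by thin smooth rows in the same manner.

The new point is the choice of the direction of a row. In the earlier constructions it
is prescribed by a boundary curve given in advance. We choose it afresh after each row,
according to the curvature swept so far. Along the front, the net angle is a constant
minus the accumulated turn of the front. The turn of any arc of the front equals the
curvature swept by this arc. Hence the oscillation of the angle along the front is at
most the {\em larger} of the two swept curvatures, and not their sum. This is less
than $\pi$. The constant is at our disposal, and we use it to keep the range of the
angle centered near $\pi/2$. An approximate centering is enough, so it can be done
smoothly.

\section{Nets built on a geodesic}

For a Chebyshev net the vector $\nabla_u\Phi_v=\nabla_v\Phi_u$ is orthogonal to both
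$\Phi_u$ and $\Phi_v$. Therefore
\begin{equation}
\label{wave}
\nabla_u\Phi_v=0 .
\end{equation}
Following \cite{SD}, we first solve this equation without asking the solution to be
a diffeomorphism. The next lemma is known; we recall the argument.

\begin{lemma}
\label{goursat}
Let $\ga\colon\R\to M$ and $\be\colon I\to M$ be smooth unit speed curves in a
complete plane, where $I$ is an interval containing $0$ and $\ga(0)=\be(0)$. Then
\eqref{wave} has a unique smooth solution $\Phi\colon\R\times I\to M$ with
$\Phi(u,0)=\ga(u)$ and $\Phi(0,v)=\be(v)$. It satisfies $|\Phi_u|=|\Phi_v|=1$.
\end{lemma}

{\bf Proof.} In a chart, \eqref{wave} reads
$\Phi^k_{uv}=-\Gamma^k_{ij}(\Phi)\Phi^i_u\Phi^j_v$. Prescribe two smooth unit speed
arcs through a point $x$ as the data on the axes of a square $[-h,h]^2$. For small $h$
the integrated equation is a contraction in $C^1$. Only the $C^1$ norms of the data
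enter this estimate, so one $h$ serves for all such arcs and all $x$ in a compact set.
Higher derivatives satisfy linear Volterra equations, and the solution is smooth on the
same square.

By \eqref{wave}, $\partial_v|\Phi_u|^2=\partial_u|\Phi_v|^2=0$. So all coordinate
lines have unit speed, and $\Phi(u,v)$ lies within distance $|u|+|v|$ of $\ga(0)$.
As $M$ is complete, one $h$ serves for the whole of any compact rectangle. We fill the
rectangle by overlapping squares, row by row, starting from the axes. The local
solutions agree by uniqueness.
\done

Suppose that $\Phi$ solves \eqref{wave} and $|\Phi_u|=|\Phi_v|=1$. Let $\theta$ be a
continuous branch of the oriented angle from $\Phi_u$ to $\Phi_v$; the Jacobian of
$\Phi$ is $\sin\theta$. Each of the two vectors is parallel along the lines tangent to
the other. Hence the geodesic curvature (positive for a left turn) equals $-\theta_u$
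on the lines $v=\mathrm{const}$ and $\theta_v$ on the lines $u=\mathrm{const}$. Let $J$
be the rotation by $\pi/2$. Then $\nabla_u\Phi_u=-\theta_uJ\Phi_u$ and
$$
-\theta_{uv}J\Phi_u=\nabla_v\nabla_u\Phi_u=R(\Phi_v,\Phi_u)\Phi_u=K\sin\theta\,J\Phi_u,
$$
that is,
\begin{equation}
\label{sine}
\theta_{uv}=-K(\Phi)\sin\theta .
\end{equation}

Now fix a properly embedded unit speed geodesic $\ga\colon\R\to M$, and let $H$ be the
closed half-plane to the left of it. In Lemmas \ref{embed}--\ref{onto} we assume that
\begin{equation}
\label{standing}
\Omega(H)<\infty,\qquad\omega(D)<\pi\ \text{ for every compact disk }D\subset H .
\end{equation}

A {\em steering} is a smooth function $\varphi$ on an interval with left end $0$ such
that $\varphi(0)=\pi/2$. It defines a unit speed curve $\be$ which leaves $\ga(0)$ into
$H$ orthogonally to $\ga$ and has geodesic curvature $\varphi'$. Let $\Phi$ be the map
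given by Lemma \ref{goursat}. Its restriction to $\R\times[0,t]$ depends only on
$\varphi|_{[0,t]}$. We have $\theta(u,0)=\pi/2$ and $\theta(0,v)=\varphi(v)$, so
\eqref{sine} gives
\begin{equation}
\label{angle}
\theta(u,v)=\varphi(v)-F(u,v),\qquad
F(u,v)=\int_0^v\!\!\int_0^uK(\Phi)\sin\theta\,du'dv' .
\end{equation}
Whatever the steering is,
\begin{equation}
\label{near}
\dist(\Phi(u,v),\ga(u))\le v .
\end{equation}
In particular, $\Phi$ is proper on every strip $\R\times[0,t]$.

The next lemma replaces step 5 in the proof of \cite[Lemma 4]{BB}.

\begin{lemma}
\label{embed}
For all $V,\ep>0$ there is $U_0>0$ with the following property. Let $U\ge U_0$ and
$0<T\le V$. Suppose that for some steering $\ep\le\theta\le\pi-\ep$ on the rectangle
$[-U,U]\times[0,T]$. Then $\Phi$ maps this rectangle injectively into $H$.
\end{lemma}

{\bf Proof.} 1. Choose a connected compact set $B\subset H$ containing $\ga(0)$ with
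$\omega^+(H\setminus B)<\ep$. Choose $U_0$ so that $\dist(\ga(u),B)>V$ for
$|u|\ge U_0$. Put
$$
X_t=(\R\times\{0\})\cup([-U,U]\times[0,t]).
$$
If $\Phi$ is injective on $X_t$, then $\Phi(X_t)\subset H$. Indeed, the image of the
connected set $[-U,U]\times(0,t]$ misses $\ga$ and starts on its left. So it suffices
to prove that $\Phi$ is injective on $X_T$. Suppose that it is not.

2. The map $\Phi$ is injective near each point of the rectangle, and $\ga$ is injective
and proper. By compactness there is a least $t$ such that $\Phi$ is not injective on
$X_t$, and $t>0$. Thus $\Phi$ is injective on $X'=\bigcup_{s<t}X_s$, and
$\Phi(X_t)\subset H$. There are distinct points $P=(a,t)$ and $Q=(b,s)$ of $X_t$ with
the same image $x$. If $x$ has a preimage in $X'$, we take this preimage for $Q$.

No preimage of $x$ lies in $(-U,U)\times[0,t)$. Indeed, a small neighborhood of such a
preimage in $X'$ would cover a neighborhood of $x$ in $H$, and it would overlap with the
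image of the part of $X'$ near $P$. Consequently either $s=t$ or $|b|\ge U$. The
assumptions do not change if we replace $u$ by $-u$ and reverse the orientation of $M$.
So we may suppose that either $a<b$ or $a=b=U$.

3. We define a closed curve $C$. If $a=b$, it is the image of the segment $QP$. If
$a<b$, it is the image of the path going down from $P$ to $(a,0)$, along the axis to
$(b,0)$, and up to $Q$. By the choice of $Q$, the curve $C$ is simple. It bounds a
compact disk $D$. Since $M\setminus H$ is connected, unbounded and disjoint from $C$,
we have $D\subset H$.

Let $\al\in[0,2\pi]$ be the angle of $D$ at $x$. If $a<b$, the other angles of $D$ are
right. The turns of the sides are the increments of $\theta$ along them. So the
Gauss--Bonnet formula gives
\begin{equation}
\label{GB}
\omega(D)=\begin{cases}
\al+\theta(P)-\theta(Q), & a<b,\ s>0,\\
\al+\theta(P), & a<b,\ s=0,\\
\al+\pi\pm(\theta(P)-\theta(Q)), & a=b.
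\end{cases}
\end{equation}

4. Let $a<U$; then $a<b$. The image of the open rectangle
$W=(a,\min\{b,U\})\times(0,t)$ is connected, misses $C$, and adjoins the base of $D$
from the side of $H$. Hence it lies in $D$. The part of $W$ near $P$ is mapped onto a
sector with vertex $x$ and angle $\pi-\theta(P)$. If $s>0$, the image of the part of
$W$ near $Q$ contains a sector with vertex $x$ and angle $\theta(Q)$. The two sectors
are disjoint, since $\Phi$ is injective on $W$. So $\al\ge\pi-\theta(P)$, and
$\al\ge\pi-\theta(P)+\theta(Q)$ if $s>0$. In both cases \eqref{GB} gives
$\omega(D)\ge\pi$, contrary to \eqref{standing}.

5. Let $a=U$. Then the second or the third line of \eqref{GB} applies, and each gives
$\omega(D)\ge\ep$. By \eqref{near}, the curve $C$ misses $B$. The interior of $D$ misses
$\ga$, so $\ga(0)\notin D$. As $B$ is connected, $D$ misses $B$. Hence $\omega(D)<\ep$,
and we have a contradiction again.
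\done

We do not assume $K$ to be bounded. Nevertheless, a thin embedded row carries little
curvature, however long it is.

\begin{lemma}
\label{thin}
For all $V,\delta>0$ there is $\De\in(0,1]$ with the following property. Let
$R=[-U,U]\times[t_1,t_2]$, where $0\le t_1\le t_2\le V$ and $t_2-t_1\le\De$. Suppose
that for some steering $\Phi$ maps $R$ injectively into $H$. Then
$$
\iint_R|K(\Phi)\sin\theta|\,du\,dv<\delta .
$$
\end{lemma}

{\bf Proof.} Choose a compact set $B\subset H$ with $\Omega(H\setminus B)<\delta/2$, and
$U_1$ such that $\dist(\ga(u),B)>V$ for $|u|\ge U_1$. By \eqref{near}, the part of $R$
where $|u|\ge U_1$ is mapped injectively into $H\setminus B$. So it contributes less
than $\delta/2$. The rest contributes at most $2U_1\De K_0$, where $K_0$ is the maximum
of $|K|$ on the closed $V$-neighborhood of $\ga([-U_1,U_1])$. Take $\De$ so small that
this is less than $\delta/2$.
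\done

A number $\De$ with this property will be called {\em admissible} for $(V,\delta)$. It
remains admissible if we decrease $\De$, decrease $V$, or increase $\delta$.

\section{Sweeping a half-plane}

\begin{lemma}
\label{sweep}
Let $0<\rho\le\pi/2$. There exist numbers $0=v_0<v_1<\dots$ tending to some
$v_*\le\infty$, and a steering $\varphi$ on $[0,v_*)$ equal to $\pi/2$ on $[0,v_1]$,
with the following properties. Put
$$
S_k=\Phi(\R\times[0,v_k]),\qquad e_k=\rho-\tfrac12m(S_k).
$$

{\rm(a)} $\Phi$ maps $\R\times[0,v_*)$ injectively into $H$.

{\rm(b)} $e_k>0$, and $|\theta-\pi/2|\le\rho-e_k/4$ on $\R\times[0,v_k]$.

{\rm(c)} If $v_*<\infty$, then $e_k\to0$.
\end{lemma}

{\bf Proof.} 1. We construct $v_k$ and $\varphi|_{[0,v_k]}$ by induction. Suppose that
$\Phi$ maps $\R\times[0,v_k]$ injectively into $H$ and that (b) holds for this $k$.
For $u_1<u_2$ we then have
$$
F(u_2,v_k)-F(u_1,v_k)=\omega\bigl(\Phi([u_1,u_2]\times[0,v_k])\bigr)
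\in[-\omega^-(S_k),\,\omega^+(S_k)].
$$
So any two values of $F(\cdot,v_k)$ differ by at most $m(S_k)$. Put
$$
c_k=\frac\pi2+\frac12\Bigl(\sup_uF(u,v_k)+\inf_uF(u,v_k)\Bigr).
$$
This is the value of the steering which would center the angle on the front. For all
$u$,
\begin{equation}
\label{center}
|c_k-\pi/2-F(u,v_k)|\le\tfrac12m(S_k)=\rho-e_k .
\end{equation}
We add to the inductive assumptions that $\varphi$ is constant near $v_k$ (if $k\ge1$)
and that
\begin{equation}
\label{lag}
|\varphi(v_k)-c_k|\le e_k/2 .
\end{equation}
For $k=0$ everything holds with $\varphi(0)=c_0=\pi/2$ and $e_0=\rho$.

2. Let $\De_k$ be half the supremum of the numbers admissible for $(v_k+1,\,e_k/4)$, and
put $v_{k+1}=v_k+\De_k$. Extend $\varphi$ to $[v_k,v_{k+1}]$ as a smooth monotone
function which is constant near both ends and has $\varphi(v_{k+1})=c_k$. For $k=0$ this
function is identically $\pi/2$.

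Take $U\ge U_0$, where $U_0$ is given by Lemma \ref{embed} for $V=v_k+1$ and
$\ep=e_k/4$. For $t\in[v_k,v_{k+1}]$ put
$$
\nu(t)=\int_{v_k}^t\!\int_{-U}^U|K(\Phi)\sin\theta|\,du\,dv .
$$
Suppose that $\nu(t)\le e_k/4$ for some $t>v_k$. For $|u|\le U$ and $v_k\le v\le t$,
formulas \eqref{angle}, \eqref{center} and \eqref{lag} give
\begin{align*}
|\theta(u,v)-\pi/2|&\le|\varphi(v)-c_k|+|c_k-\pi/2-F(u,v_k)|+\nu(t)\\
&\le e_k/2+(\rho-e_k)+e_k/4=\rho-e_k/4 .
\end{align*}
For $v\le v_k$ the same bound holds by (b). Since $\rho\le\pi/2$, Lemma \ref{embed}
shows that $\Phi$ maps $[-U,U]\times[0,t]$ injectively into $H$. Then Lemma \ref{thin}
gives the strict inequality $\nu(t)<e_k/4$.

The function $\nu$ is continuous and $\nu(v_k)=0$. So it never reaches $e_k/4$, and the
conclusions above hold for $t=v_{k+1}$.

3. Let $U\to\infty$. We see that $\Phi$ maps $\R\times[0,v_{k+1}]$ injectively into $H$,
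that $|\theta-\pi/2|\le\rho-e_k/4$ on this strip, and that
$\Omega(S_{k+1}\setminus S_k)\le e_k/4$. The last inequality implies
$$
\tfrac78e_k\le e_{k+1}\le e_k,\qquad
|\varphi(v_{k+1})-c_{k+1}|=|c_k-c_{k+1}|\le e_k/4\le e_{k+1}/2 .
$$
The induction is complete, and (a), (b) are proved.

4. Suppose that $v_*<\infty$ and $e_k\ge e_*>0$ for all $k$. Let $\De$ be admissible for
$(v_*+1,\,e_*/4)$. Then $\De_k\ge\De/2$ for all $k$, which contradicts $v_*<\infty$.
As the sequence $e_k$ is monotone, this proves (c).
\done

\begin{lemma}
\label{onto}
In Lemma \ref{sweep}, let $v_*=\infty$, and let the metric \eqref{metric} on
$\R\times[0,\infty)$ be complete. Then $\Phi$ maps $\R\times[0,\infty)$
diffeomorphically onto $H$. Both assumptions hold if $\inf e_k>0$.
\end{lemma}

{\bf Proof.} The map $\Phi$ is an isometric embedding whose image is open in $H$ and
contains $\ga$. Suppose that a smooth path in $H$ starts on $\ga$ and leaves the image.
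The preimage of its initial part is a divergent path of finite length, which is
impossible.

If $\inf e_k>0$, then $v_*=\infty$ by (c), and $\theta$ is bounded away from $0$ and
$\pi$ by (b). So \eqref{metric} is bounded below by a positive multiple of $du^2+dv^2$.
\done

We say that a geodesic {\em bisects} $M$ if it is properly embedded and each of the two
half-planes bounded by it carries half of $\omega^+(M)$ and half of $\omega^-(M)$. We
use the following result of M.~Bonk and U.~Lang \cite[Proposition 6.1]{BL}, in the form
stated in step~1 of the proof of \cite[Theorem 3]{BIM}.

\begin{lemma}
\label{bisect}
Every complete plane with $\omega^+<2\pi$ and $\omega^-<2\pi$ has a bisecting geodesic.
\end{lemma}

{\bf Proof of Theorem \ref{theorem-1}.}
We may assume that $\rho\le\pi/2$. Let $\ga$ bisect $M$, and let $H_+$, $H_-$ be the
half-planes to the left and to the right of it. Both satisfy \eqref{standing}. Apply
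Lemma \ref{sweep} to $H_+$, and to $H_-$ with the orientation of $M$ reversed. In both
cases
$$
e_k\ge\rho-\tfrac12m(H_\pm)=\rho-\tfrac14m(M)>0 .
$$
By Lemma \ref{onto} we obtain diffeomorphisms
$\Phi_\pm\colon\R\times[0,\infty)\to H_\pm$ whose angles satisfy
$|\theta_\pm-\pi/2|<\rho$.

Put $\be(\pm v)=\Phi_\pm(0,v)$ for $v\ge0$. Both steerings are constant near $0$, so near
$0$ the curve $\be$ is the geodesic orthogonal to $\ga$. Hence $\be$ is smooth on $\R$.
Let $\Phi$ be the smooth map of $\R^2$ given by Lemma \ref{goursat} for $\ga$ and $\be$.
By uniqueness, $\Phi(u,\pm v)=\Phi_\pm(u,v)$ for $v\ge0$. So $\Phi$ is bijective. Its
angle equals $\theta_+(u,v)$ for $v\ge0$ and $\pi-\theta_-(u,-v)$ for $v\le0$, and
therefore lies in $(0,\pi)$. Thus $\Phi$ is a Chebyshev net with shear at most $\rho$.
\done

\section{Surfaces whose curvature does not vanish}

First we extend Lemma \ref{bisect} to the critical case. The existence of a geodesic
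without double points on a plane of positive curvature goes back to Cohn-Vossen
\cite{CV2}; we include a short proof.

\begin{lemma}
\label{bisect-2}
If $K$ vanishes nowhere and $\Omega(M)=2\pi$, then $M$ has a bisecting geodesic.
\end{lemma}

{\bf Proof.} Fix a point of $M$. For a unit vector $w$ at this point, let
$\ga_w\colon\R\to M$ be the geodesic with initial velocity $w$.

If $K<0$, every $\ga_w$ is properly embedded. The curvature of the half-plane on its left
is continuous in $w$, and replacing $w$ by $-w$ interchanges the two half-planes. So
some $\ga_w$ is bisecting.

Let $K>0$. A half-plane bounded by a properly embedded geodesic has curvature at most
$\pi$; this is the Cohn-Vossen inequality for its double. So every properly embedded
geodesic is bisecting, and we only have to find one.

By a theorem of R.~Greene and H.~Wu \cite{GW}, a complete noncompact manifold of positive
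curvature has a smooth exhaustion function $f$ with positive definite Hessian. The
function $f\circ\ga_w$ is strictly convex. It cannot be bounded above on a half-line,
because the Hessian is uniformly positive on each sublevel set of $f$. So it tends to
$+\infty$ at both ends, and $\ga_w$ is proper.

Suppose that $\ga_w$ has double points. By strict convexity, the intervals $[s,t]$ with
$s<t$ and $\ga_w(s)=\ga_w(t)$ are nested. Exactly one of them, the smallest, gives a
simple loop. The crossing at its vertex is transversal, since the geodesic is not
periodic. Hence this simple loop persists, with the same orientation, under small changes
of $w$. The vectors $w$ giving a clockwise loop and those giving a counterclockwise loop
therefore form two disjoint open sets, which are interchanged by $w\mapsto-w$. Such sets
cannot cover a circle. So some $\ga_w$ has no double points.
\done

{\bf Proof of Theorem \ref{theorem-2}.}
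In view of Remark \ref{rem-haz}, it remains to construct the net when
$\Omega(M)\le2\pi$. Take a bisecting geodesic $\ga$ from Lemma \ref{bisect} or
\ref{bisect-2}, and let $H$ be either of its half-planes. Condition \eqref{standing}
holds because $\Omega(H)\le\pi$ and $K\ne0$. Apply Lemma \ref{sweep} with
$\rho=\frac14\Omega(M)=\frac12\Omega(H)$. Then
\begin{equation}
\label{gap}
e_k=\tfrac12\Omega(H\setminus S_k),
\end{equation}
and $|\theta-\pi/2|<\rho$ everywhere. We shall prove that $v_*=\infty$ and that $\Phi$
maps $\R\times[0,\infty)$ onto $H$. After that the two halves are joined exactly as in
the proof of Theorem \ref{theorem-1}.

The front $\Gamma_k=\Phi(\cdot,v_k)$, $k\ge1$, is a properly embedded curve having $S_k$
on its right and $H\setminus S_k$ on its left. By \eqref{angle}, its geodesic curvature is
\begin{equation}
\label{front}
\kappa_k(u)=\int_0^{v_k}K(\Phi(u,v))\sin\theta(u,v)\,dv .
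\end{equation}
We shall use the standard fact that a closed connected locally convex subset of a
strongly convex ball, or of a complete plane of negative curvature, is convex.

\medskip
1. Let $K<0$. A geodesic orthogonal to $\ga$ realizes the distance to $\ga$. So $H$
contains points arbitrarily far from $\ga$. If $v_*<\infty$, then by \eqref{near} all the
sets $S_k$ miss a fixed open subset of $H$. By \eqref{gap} this contradicts (c). Hence
$v_*=\infty$.

By \eqref{front}, $\Gamma_k$ turns towards $S_k$. So every $S_k$ is convex, and so is
their union $S$. Suppose that there is a point $x\in H\setminus S$; it does not lie on
$\ga$. Join the points of a small ball in $S$ to $x$ by geodesics and extend these a
little beyond $x$. By convexity the extensions miss $S$, and they cover an open subset of
$H$. Then $\inf e_k>0$ by \eqref{gap}, and Lemma \ref{onto} gives $S=H$. This
contradiction shows that $\Phi$ is onto.

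\medskip
2. Let $K>0$, and suppose that $v_*<\infty$. The arcs $\Gamma_k([-1,1])$ lie in a fixed
compact set. By \eqref{front}, on these arcs
$$
0<\min_{|u|\le1}\kappa_1(u)\le\kappa_k\le C
$$
with $C$ independent of $k$. The closure $H_k$ of $H\setminus S_k$ is locally convex,
since $\Gamma_k$ turns towards it everywhere. Fix a small $\eta>0$, independent of $k$,
such that each arc $\Gamma_k([-\eta,\eta])$ lies in a closed strongly convex ball of
radius $2\eta$. The component containing the arc of the intersection of $H_k$ with this
ball is convex. So $H_k$ contains the convex hull of the arc.

If $\eta$ is small enough, the two-sided bound for $\kappa_k$ shows that the area of
this hull is at least a positive constant independent of $k$. All the hulls lie in one
compact set, on which $K$ has a positive lower bound. By \eqref{gap}, $\inf e_k>0$,
contrary to (c). Hence $v_*=\infty$.

It remains to check that the metric \eqref{metric} is complete, although $\theta$ may
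approach $0$ and $\pi$. For $v\ge v_1$, formula \eqref{angle} and the inequalities
$0<\theta<\pi$ give
\begin{gather*}
\theta(0,v)>F(1,v)\ge F(1,v_1)>0,\\
\pi-\theta(0,v)>-F(-1,v)\ge-F(-1,v_1)>0 .
\end{gather*}
For $v\le v_1$ we have $\theta(0,v)=\pi/2$. So $c\le\theta(0,v)\le\pi-c$ for some $c>0$
and all $v\ge0$. Since $\theta$ is nonincreasing in $u$, we get $\theta\le\pi-c$ for
$u\ge0$ and $\theta\ge c$ for $u\le0$. By the second expression in \eqref{metric},
$$
ds\ge\sin(c/2)\,|du+dv|\ \text{ for }u\ge0,\qquad
ds\ge\sin(c/2)\,|du-dv|\ \text{ for }u\le0 .
$$
Thus the proper function $|u|+v$ is Lipschitz in this metric. So the metric is complete,
and Lemma \ref{onto} finishes the proof.
\done

{\bf Final Remarks: sharpness of the bounds.}

Inequality \eqref{haz} shows at once that the bound for the shear in
Theorem \ref{theorem-1} is optimal when the curvature does not change sign. It is in
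fact optimal for any given values $\omega^+=p$ and $\omega^-=q$ in $(0,2\pi)$.

To see this, take a complete plane which is flat except for two cone points of
curvatures $p$ and $-q$ at a large distance $L$ from each other. Smooth each of them
inside its unit ball, keeping the sign of the curvature. For a net with shear
$\rho<\pi/2$, the singular values of $d\Phi$ lie between $\sqrt{1-\sin\rho}$ and
$\sqrt2$. So each of the two balls is covered by the image of a coordinate square whose
size is bounded independently of $L$. If $L$ is large enough in terms of $\rho$, this
image misses the other ball. Now \eqref{haz} gives $4\rho\ge\max\{p,q\}$.

At the critical value $m(M)=2\pi$ the answer is no longer determined by the two
integrals, as Theorem \ref{theorem-2} and Remark \ref{rem-haz} show. Lemma \ref{sweep}
still applies to any half-plane satisfying \eqref{standing}, but the sweep need not
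exhaust it. We do not know a criterion for the critical case when $K$ is allowed to
vanish or to change sign.

\end{document}
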